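\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\oH}{\overline H}
\newcommand{\UC}{\mathrm{UC}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[When do linear initial data suffice?]{Homogenization of viscous HJ equations:\\ when do linear initial data suffice?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogenization, nonconvex Hamilton-Jacobi equation, perturbed test function, stationary ergodic media.}
\subjclass[2020]{35B27, 35D40, 60K37}

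\begin{abstract}
Davini and Kosygina proved that a viscous Hamilton-Jacobi (HJ) equation which homogenizes for linear initial data homogenizes for all uniformly continuous ones, provided that the Hamiltonian is uniformly continuous in the gradient or that the solutions with linear data are Lipschitz uniformly in time. We ask when this proviso can be dropped. For equations with a comparison principle, it can be dropped for all diffusion matrices exactly when the dimension is $d=1$, and for all uniformly elliptic ones exactly when $d\le2$. If comparison also holds for limits of translates of the equation, it can be dropped in every dimension as soon as the diffusion is uniformly elliptic or the Hamiltonian is superlinear. A stationary ergodic example shows that this growth condition is optimal for $d\ge3$. As an application, we obtain stochastic homogenization on the line for degenerate diffusions and merely coercive Hamiltonians.
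\end{abstract}
\maketitle

\section{Introduction}

We study the limit $\eps\to0^+$ in the equations
\begin{equation}\label{HJ}\tag{HJ$_\eps$}
\partial_tu^\eps-\eps\tr\Big(A\Big(\frac x\eps\Big)D^2u^\eps\Big)+H\Big(\frac x\eps,Du^\eps\Big)=0\quad\text{in }(0,\infty)\times\R^d .
\end{equation}
The matrix $A\ge0$ has a bounded Lipschitz square root. The Hamiltonian $H$ is uniformly continuous for bounded gradients and satisfies $\alpha(|p|)\le H(x,p)\le\beta(|p|)$ for coercive functions $\alpha,\beta$. It need not be convex. Equation \eqref{HJ} \emph{homogenizes} if there is a continuous $\oH$ such that, for each uniformly continuous initial datum $g$, the solutions $u^\eps$ converge locally uniformly to the solution of
\begin{equation}\label{eff}
\partial_t\overline u+\oH(D\overline u)=0,\qquad \overline u(0,\cdot)=g .
\end{equation}
Let $u^\eps_\theta$ be the solution with datum $\theta\cdot x$, and put $u_\theta=u^1_\theta$. A necessary condition for homogenization is that, for every $\theta\in\R^d$,
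\begin{equation}\label{lin}
u^\eps_\theta(t,x)\longrightarrow\theta\cdot x-t\oH(\theta)\quad\text{locally uniformly in }[0,\infty)\times\R^d .
\end{equation}

Lions, Papanicolaou and Varadhan \cite{LPV} observed that \eqref{lin} is also sufficient when $A\equiv0$. Davini and Kosygina \cite[Theorem 3.1]{DK} extended this to the viscous case. They assume that the Cauchy problem is well posed, that $\oH$ is continuous and coercive, and that one of the following holds:
\begin{itemize}
\item[(H3)] $H(x,\cdot)$ is uniformly continuous on all of $\R^d$, uniformly in $x$;
\item[(L)] for each $\theta$, the functions $u_\theta(t,\cdot)$, $t\ge0$, are equi-Lipschitz.
\end{itemize}
This reduction has become a standard step in nonconvex stochastic homogenization, see \cite{D2,DSZ,Jin,KY}. Conditions (H3) and (L) control the error in Evans's perturbed test function method \cite{Ev}. The substitutes known to us rely on convexity \cite{AS,AT} or on periodicity \cite{AB}. One would like to have the reduction with no such hypothesis at all. We determine when this is possible.

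Write (CP) for the comparison principle for (HJ$_1$), and (CP$^*$) for the comparison principle for all limits of its translates (Definition \ref{def:CP}). The latter holds under the usual structure condition on the $x$-dependence of $H$. In particular it holds for $H=G(p)+V(x)$, with $G$ continuous and coercive and $V$ bounded and uniformly continuous. Consider the statement
\[
\text{(R)}\qquad\text{if \eqref{lin} holds for every $\theta$, then \eqref{HJ} homogenizes.}
\]
Our main results, Theorems \ref{thm:main}, \ref{thm:ex1} and \ref{thm:ex2}, give the following answer.
\begin{itemize}
\item[1.] Under (CP) alone, (R) holds for all $A$ and $H$ if and only if $d=1$. It holds for all uniformly elliptic $A$ and all $H$ if and only if $d\le2$. It can fail for the Laplacian in $\R^3$, with $H\ge c|p|^2-C$ and $\oH$ convex.
\item[2.] Under (CP$^*$), (R) holds in every dimension if $A$ is uniformly elliptic or if $\limsup_{r\to\infty}\alpha(r)/r=\infty$. For $d\ge3$ and any other $\alpha$ it can fail, even in a stationary ergodic medium.
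\end{itemize}
In the positive cases the continuity of $\oH$ is a conclusion, and \eqref{lin} is needed only for a dense set of slopes. We do not decide whether (CP$^*$) implies (R) when $d=2$, $A$ is degenerate and $\alpha$ grows at most linearly.

The positive results come from blowing up at the contact point of the perturbed test function method. Under (CP$^*$) this reduces the gradient bound (L) to a bound on the oscillation of $u_\theta$ at unit scale. We obtain that bound by a weighted doubling of variables, an idea used on the torus by Ley and Nguyen \cite{LN}. In the plane we argue differently: contact propagates along a continuum, and results on analytic capacity \cite{NTV,To} provide a point of this continuum near which $u_\theta$ is Lipschitz.

The counterexamples use long thin structures, as does Ziliotto's example of non-homogenization \cite{Zi}. There homogenization already fails for linear data. Here the structures must be invisible to every linear datum. We achieve this by forcing large gradients along tubes and perturbing $H$ only at those gradients, in narrow and disjoint windows of slopes.

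On the line, stochastic homogenization is known for $A>0$ under a Lipschitz bound on the solutions \cite{KY}, and for Hamiltonians with superlinear power-type growth and regularity, first for $A>0$ \cite{D2,KY} and then for $A\ge0$ \cite{Jin}. Starting from \cite{Jin}, we remove these conditions (Corollary \ref{cor:1d}).

Section \ref{sec:prel} collects the comparison tools, and Section \ref{sec:main} proves the positive results. Section \ref{sec:erg} treats stationary ergodic media and contains the first counterexample. Section \ref{sec:CP} shows that (CP) alone is not enough.

\section{Preliminaries}\label{sec:prel}

We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and denote by $\UC$ the uniformly continuous functions. Equations and inequalities are understood in the viscosity sense. As in \cite{DK}, we assume throughout that $A=\sigma^T\sigma$ and that
\begin{itemize}
\item[(A)] $\sigma$ is bounded and Lipschitz, with constant $\Lambda_A$;
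\item[(H1)] $H\in\UC(\R^d\times B_R)$ for every $R>0$;
\item[(H2)] $\alpha(|p|)\le H(x,p)\le\beta(|p|)$, where $\alpha,\beta$ are continuous, nondecreasing and tend to $+\infty$.
\end{itemize}
We fix $\nu\ge0$ with $A\ge\nu I$, taking $\nu>0$ if $A$ is uniformly elliptic. Every sequence of translates $(A(\cdot+x_n),H(\cdot+x_n,\cdot))$ has a locally uniformly convergent subsequence. The limits satisfy the same assumptions and form the \emph{hull} of $(A,H)$.

\begin{definition}\label{def:CP}
The pair $(A,H)$ satisfies (CP) if the following holds for all $T>0$ and $f\in\UC(\R^d)$. If $v$ is an upper semicontinuous subsolution and $w$ a lower semicontinuous supersolution of (HJ$_1$) on $[0,T)\times\R^d$, with $v-f$ and $w-f$ bounded and $v(0,\cdot)\le f\le w(0,\cdot)$, then $v\le w$. The pair satisfies (CP$^*$) if every element of its hull satisfies (CP).
\end{definition}

Call $g$ \emph{regular} if it is smooth with bounded first and second derivatives. Regular functions are uniformly dense in $\UC(\R^d)$, and $g\pm Mt$ are barriers for large $M$. By Perron's method, (CP) therefore implies that the Cauchy problem is \emph{well posed} in the sense of \cite[Definition 2.2]{DK}. In particular, each $g\in\UC(\R^d)$ has a unique continuous solution $u$ with $u-g$ bounded for bounded times, and the solution map is a contraction in the supremum norm.

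We use two known facts.
\begin{itemize}
\item[(F1)] If $v$ or $w$ is Lipschitz in $x$, the conclusion of (CP) always holds. In that case, on a bounded cylinder, $v-w$ is at most its supremum on the parabolic boundary. See \cite[Proposition 1.4]{D1} and \cite[Proposition 2.3]{DK}.
\item[(F2)] Say that $H\in\mathcal H$ if, for some $\gamma>1$ and $C>0$,
\begin{gather*}
C^{-1}|p|^\gamma-C\le H(x,p)\le C\langle p\rangle^\gamma,\\
|H(x,p)-H(y,q)|\le C\langle p\rangle^\gamma|x-y|+C(\langle p\rangle+\langle q\rangle)^{\gamma-1}|p-q| .
\end{gather*}
Then regular data have Lipschitz solutions \cite[Theorem 2.8]{DK}.
\end{itemize}
If regular data have Lipschitz solutions, then (CP) follows from (F1) and density. Hence every $H\in\mathcal H$ satisfies (CP$^*$).

The next two lemmas are standard doubling arguments, recorded in the form we need.

\begin{lemma}\label{lem:dbl}
Let $H$ be any continuous Hamiltonian. Let $T,f,v,w$ be as in Definition \ref{def:CP}, and suppose that $v\le w$ fails. Then there are $x_0\in\R^d$ and $c,C,\kappa_0>0$ with the following property. If $0<\kappa<\kappa_0$, and $\chi\in C^2(\R^d)$ is nonnegative, coercive and zero at $x_0$, then
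\[
v(t,x)-w(t,x')-\frac{|x-x'|^2}{2\kappa}-\chi(x)-\frac c{T-t}
\]
has a positive maximum. At a maximum point, $|x-x'|^2\le C\kappa$, $\chi(x)\le C$ and, with $p=(x-x')/\kappa$,
\begin{equation}\label{dbl}
\frac c{T^2}\le H(x',p)-H(x,p+D\chi(x))+C\frac{|\sigma(x)-\sigma(x')|^2}\kappa+C|D^2\chi(x)| .
\end{equation}
Consequently, under our standing assumptions, {\rm(CP$^*$)} holds if for some modulus $m$
\begin{equation}\label{CIL}
|H(x,p)-H(y,p)|\le m\big((1+|p|)|x-y|\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $t_0,x_0,c$ so that the function is positive at $(t_0,x_0,x_0)$. The first two bounds follow from $v(t,x)-w(t,x')\le C(1+|x-x'|)$. The uniform continuity of $f$ excludes $t=0$ for small $\kappa$, and \cite[Theorem 8.3]{CIL} gives \eqref{dbl}.

Assume \eqref{CIL} and take $\chi=\eta(\langle x-x_0\rangle-1)$. Let $M_\kappa$ be the supremum of the function without the term $\chi$. It is positive and monotone in $\kappa$, so
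\[
\limsup_{\eta\to0}\frac{|x-x'|^2}{4\kappa}\le M_{2\kappa}-M_\kappa\longrightarrow0\quad\text{as }\kappa\to0 .
\]
Letting $\eta\to0$ and then $\kappa\to0$ in \eqref{dbl}, and using (H1), we reach a contradiction. Finally, \eqref{CIL} passes to the hull.
\end{proof}

\begin{lemma}[see \cite{IL}]\label{lem:IL}
Let $v,w$ be continuous and let $\varphi,\chi$ be of class $C^2$. Suppose that $v(x)-w(y)-\varphi(|x-y|)-\chi(y)$ has a local maximum at $(x,y)$, with $r=|x-y|>0$ and $\varphi''(r)\le0\le\varphi'(r)$. Put $q=\varphi'(r)(x-y)/r$. Then there are $(q,X)\in\overline J^{2,+}v(x)$ and $(q-D\chi(y),Y)\in\overline J^{2,-}w(y)$ such that
\[
\tr(A(x)X)-\tr(A(y)Y)\le\nu\varphi''(r)+C\big(1+r\varphi'(r)+|D^2\chi(y)|\big),
\]
where $C$ depends only on $d,\nu,\Lambda_A$.
\end{lemma}

\begin{proof}
Write $A=\frac\nu2I+\tilde\sigma^T\tilde\sigma$ with $\tilde\sigma$ bounded and Lipschitz. Let $Z\le(\varphi'(r)/r)I$ be the Hessian of $\varphi(|\cdot|)$ at $x-y$. For any $\eta>0$, \cite[Theorem 3.2]{CIL} gives jets such that, for all $a,b\in\R^d$,
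\[
Xa\cdot a-(Y+D^2\chi(y))b\cdot b\le Z(a-b)\cdot(a-b)+\eta(|a|^2+|b|^2).
\]
Use this with $a,b$ corresponding rows of $\tilde\sigma(x),\tilde\sigma(y)$. For the part $\frac\nu2I$, use it with $a=-b=(x-y)/r$, and with $a=b$ running through an orthonormal basis of $(x-y)^\perp$. Add the inequalities.
\end{proof}

\begin{prop}\label{prop:1d}
If $d=1$, then {\rm(CP)} and {\rm(L)} hold, with Lipschitz constants that are uniform for bounded $\theta$.
\end{prop}

\begin{proof}
Let $g$ be regular and $\lambda=1+\|Ag''\|_\infty+\|H(\cdot,g')\|_\infty$. Choose $K>\|g'\|_\infty$ with $\alpha(K)>\lambda+1$. With mollifiers $\rho_j$ and the projection $\pi$ onto $[-K,K]$, put
\begin{equation}\label{Hj}
H_j(x,p)=(H*\rho_j)(x,\pi(p))+(|p|-K)_+^2 .
\end{equation}
Then $H_j\in\mathcal H$ and $H_j\to H$ uniformly on $\R\times[-K,K]$. Let $u_j$ be the corresponding solution with datum $g$. For large $j$, comparison gives $|\partial_tu_j|\le\lambda$. Hence $f=u_j(t,\cdot)$ satisfies $-Af''+H_j(x,f')\le\lambda$.

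For fixed $y$, the function $f(x)-K|x-y|$ attains its maximum. At a maximum point $x\ne y$ we would have $H_j(x,K)\le\lambda$ or $H_j(x,-K)\le\lambda$, and both are false. So $f$ is $K$-Lipschitz. A subsequence of $(u_j)$ therefore converges to a Lipschitz solution of (HJ$_1$) with datum $g$. This gives (CP) and, for linear $g$, (L).
\end{proof}

\section{Homogenization: from linear to general initial data}\label{sec:main}

Besides (L), we consider the following weaker condition.
\begin{itemize}
\item[(O)] For each $\theta$ there is $\kappa$ such that $|u_\theta(t,x)-u_\theta(t,y)|\le\kappa(1+|x-y|)$ for all $t,x,y$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $A$ and $H$ satisfy {\rm(A), (H1), (H2)} and one of the following:
\begin{itemize}
\item[(a)] $d=1$;
\item[(b)] $d=2$, $A$ is uniformly elliptic and {\rm(CP)} holds;
\item[(c)] {\rm(CP$^*$)} holds, and $A$ is uniformly elliptic or $\limsup_{r\to\infty}\alpha(r)/r=\infty$;
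\item[(d)] {\rm(CP$^*$)} and {\rm(O)} hold;
\item[(e)] the Cauchy problem is well posed and {\rm(L)} holds.
\end{itemize}
Suppose that for every $\theta\in\R^d$ there is a number $\oH(\theta)$ for which \eqref{lin} holds. Then $\oH$ is continuous, $\alpha(|\cdot|)\le\oH\le\beta(|\cdot|)$, and \eqref{HJ} homogenizes. In cases {\rm(a)--(c)} it suffices to assume \eqref{lin} for a dense set of $\theta$, and $\oH$ then extends continuously to $\R^d$.
\end{theorem}

Case (e) is the case (L) of \cite[Theorem 3.1]{DK}, without the assumption that $\oH$ be continuous. The theorem is a consequence of the following statement, which does not involve $\eps$.

\begin{prop}\label{prop:loc}
Assume one of {\rm(a)--(e)}. For each $\theta\in\R^d$ and $\delta\in(0,1)$ there is $\eta\in(0,1)$ with the following property. Let $u$ be a continuous solution of {\rm(HJ$_1$)}, let $t_0>1/\eta$, and put $Q=(t_0-1/\eta,t_0+1/\eta)\times B_{1/\eta}(x_0)$. Let $\psi\in C^1(Q)$ satisfy
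\[
|D\psi|\le\eta,\qquad\delta\le\partial_t\psi\le1/\delta .
\]
Then neither $u-u_\theta-\psi$ nor $u_\theta-u-\psi$ attains its maximum over $Q$ at $(t_0,x_0)$. In cases {\rm(a)--(c)}, $\eta$ can be chosen uniformly for bounded $\theta$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Theta$ be the set of slopes for which \eqref{lin} is assumed. Comparison with affine barriers gives $\alpha(|\theta|)\le\oH(\theta)\le\beta(|\theta|)$ on $\Theta$. By contraction and density it suffices to treat regular $g$. Then $|u^\eps-g|\le Mt$ for $\eps\le1$, so the half-relaxed limits $u^*$ and $u_*$ of $u^\eps$ obey the same bound.

Let $\phi\in C^2$ touch $u^*$ from above at a point $P$ with positive time. We claim that, for $\theta\in\Theta$ and $\delta\in(0,1)$,
\begin{equation}\label{test}
|D\phi(P)-\theta|<\eta(\theta,\delta)\quad\Longrightarrow\quad\partial_t\phi(P)+\oH(\theta)\notin(\delta,1/\delta).
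\end{equation}
We may assume that the contact is strict. Put $\psi=\phi-\theta\cdot x+t\oH(\theta)$. By \eqref{lin}, along a sequence $\eps\to0$ the function $u^\eps-u^\eps_\theta-\psi$ attains its maximum over a fixed neighborhood of $P$ at points converging to $P$. The rescaling $\psi\mapsto\eps^{-1}\psi(\eps\,\cdot,\eps\,\cdot)$ preserves the size of first derivatives. Applied to $u^\eps$ and $u^\eps_\theta$, it yields solutions of (HJ$_1$). So Proposition \ref{prop:loc} gives \eqref{test}. In the same way, if $\phi$ touches $u_*$ from below, then \eqref{test} holds with the interval $(-1/\delta,-\delta)$.

First take $g(x)=\theta'\cdot x$ with $\theta'\in\Theta$. We find that $|\theta'-\theta|<\eta(\theta,\delta)$ implies $|\oH(\theta)-\oH(\theta')|\notin(\delta,1/\delta)$. Since $\oH$ is locally bounded, it is continuous on $\Theta$. In cases (a)--(c) it is uniformly continuous on bounded subsets of $\Theta$, and so it extends to $\R^d$.

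Return to a regular $g$. If $\partial_t\phi(P)+\oH(D\phi(P))>0$, we contradict \eqref{test} by taking $\delta$ small and then $\theta\in\Theta$ equal or close to $D\phi(P)$. Thus $u^*$ is a subsolution of \eqref{eff}, and likewise $u_*$ is a supersolution. By Lemma \ref{lem:dbl}, $u^*\le u_*$. This proves the locally uniform convergence.
\end{proof}

We prepare the proof of Proposition \ref{prop:loc} with two estimates. Under (CP) we have $|\partial_tu_\theta|\le\lambda$, where $\lambda=\sup_x|H(x,\theta)|$. Hence, for $t>0$, the function $f=u_\theta(t,\cdot)$ satisfies
\begin{equation}\label{slice}
-\tr(AD^2f)+\alpha(|Df|)\le\lambda,\qquad-\tr(AD^2f)+\beta(|Df|)\ge-\lambda .
\end{equation}

\begin{lemma}\label{lem:osc}
Let $A$ be uniformly elliptic or let $\limsup_{r\to\infty}\alpha(r)/r=\infty$. If $f\in C(\R^d)$ satisfies \eqref{slice} and $f-\theta\cdot x$ is bounded, then
\[
|f(x)-f(y)|\le\kappa(1+|x-y|),
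\]
where $\kappa$ depends only on $d,\nu,\Lambda_A,\alpha,\beta$ and on upper bounds for $\lambda$ and $|\theta|$. In particular, {\rm(O)} holds in cases {\rm(b)} and {\rm(c)}, uniformly for bounded $\theta$.
\end{lemma}

\begin{proof}
Put $\Lambda=1+\sup\tr A$ and fix $K>1+|\theta|$ with $\alpha(K)\ge\lambda+1$. We must bound the finite number
\[
M=\sup_{x,y}\{f(x)-f(y)-K|x-y|\}.
\]
Choose $(x_0,y_0)$ within $1$ of this supremum, and such that $x_0$ maximizes $f-K|\cdot-y_0|$. The first inequality in \eqref{slice} gives $|x_0-y_0|\le K\Lambda$. Normalizing $y_0=0$ and $f(0)=0$, we have
\[
f(x_0)\ge M-1,\qquad-1-K|x|\le f(x)\le M+K|x| .
\]
Let $L\ge2K$, and let $\varphi$ be smooth and concave with $\varphi(0)=0$ and $2K/L\le\varphi'\le2$. Consider
\[
\Psi(x,y)=\frac{f(x)-M}L-f(y)-\varphi(|x-y|)-3K\langle y\rangle .
\]
Below, $C$ and $C_0$ do not depend on $L$ or $\varphi$. We have
\[
\Psi(x,y)\le1-\tfrac12\varphi(|x-y|)-K|y|,\qquad\Psi(x_0,0)\ge-C,\qquad\Psi(y,y)\le1-M/L .
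\]
So $\Psi$ has a maximum point $(x,y)$, and if $x=y$ then $M\le CL$. It remains to choose $L$ and $\varphi$ so that $r=|x-y|>0$ is impossible.

Suppose $r>0$. By concavity, $r\varphi'(r)\le\varphi(r)\le C$. In Lemma \ref{lem:IL} the gradient of $f$ at $x$ has size $L\varphi'(r)$, while the gradient at $y$ has size at most $2+3K$. Hence \eqref{slice} gives
\begin{equation}\label{two}
\frac{\alpha(L\varphi'(r))-\lambda}L-\nu\varphi''(r)\le C_0 .
\end{equation}
If $\limsup\alpha(r)/r=\infty$, we contradict \eqref{two} by taking $\varphi(r)=r$ and $L$ with $\alpha(L)>\lambda+C_0L$.

If $\nu>0$, take
\[
\varphi(r)=\frac{1-e^{-kr}}k+\frac{2Kr}L,\qquad\nu ke^{-2\Lambda/\nu}\ge C_0,\qquad L=2Ke^{2kK\Lambda}.
\]
Since $\alpha(L\varphi')\ge\lambda+1$, \eqref{two} gives $\nu ke^{-kr}\le C_0$, whence $\Lambda/r\le\nu k/2$. Now use only the maximality in $x$. The first inequality in \eqref{slice} yields
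\[
1\le L\Big(\nu\varphi''(r)+\frac{\Lambda\varphi'(r)}r\Big)\le-\frac{\nu k}2Le^{-kr}+\frac{2K\Lambda}r .
\]
It follows that $r\le2K\Lambda$ and $Le^{-kr}<2K$, contrary to the choice of $L$.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $d=2$ and let $A_n$ be translates of a uniformly elliptic $A$. Let $f_n\in C(B_4)$ be uniformly bounded and satisfy \eqref{slice} with $A_n$ in place of $A$. Let $\Gamma\subset\overline B_1$ be compact and connected, with more than one point. Then there are $\bar x\in\Gamma$, $K>0$ and a subsequence along which
\[
\limsup_{n\to\infty}\osc_{B_r(\bar x)}f_n\le Kr\quad\text{for all small }r>0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to subharmonic functions.} We have $\tr(A_nD^2f_n)\ge-C$. The sup-convolutions of $f_n$ are semiconvex and, by (A), satisfy this inequality almost everywhere with a larger $C$. They are thus distributional solutions of $\operatorname{div}(a_nDf)\ge-C(1+|Df|)$, where $a_n=A_n/\sqrt{\det A_n}$. Caccioppoli's inequality bounds them in $H^1(B_3)$. In the limit, $\operatorname{div}(a_nDf_n)\ge-g_n$, with $g_n\ge0$ bounded in $L^2(B_3)$.

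The $a_n$ are uniformly elliptic and equi-Lipschitz, with determinant one. So there are isothermal coordinates $\Phi_n:\R^2\to\R^2$, uniformly bi-Lipschitz and fixing $0$, which turn $\operatorname{div}(a_nD\,\cdot)$ on $B_3$ into the Laplacian \cite[Chapters 15, 16]{AIM}. Therefore
\[
f_n\circ\Phi_n^{-1}=h_n-k_n,
\]
where $h_n$ is continuous and subharmonic, and $k_n$ is the logarithmic potential of a nonnegative function with bounded support and bounded $L^2$ norm. Along a subsequence, $\Phi_n\to\Phi$ and $k_n\to k$ locally uniformly, where $k$ is the potential of some $g\in L^2$, $g\ge0$. Moreover, $h_n\to h$ in $L^1_{\rm loc}(\Phi(B_3))$, with $h$ subharmonic.

\emph{Step 2: choice of the point.} Identify $\R^2$ with $\mathbb C$. The continuum $\Phi(\Gamma)$ has positive analytic capacity. By Tolsa's theorem \cite{To}, it carries a nonzero measure $\mu_0$ with $\mu_0(B_r(\xi))\le r$ for all $\xi,r$, for which the Cauchy integral is bounded on $L^2(\mu_0)$. By \cite{NTV}, the maximal Cauchy integral then maps finite measures into $L^{1,\infty}(\mu_0)$. Combining this with Vitali's covering lemma, we see that every finite positive measure $\mu$ satisfies
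\begin{equation}\label{cauchy}
\sup_{r>0}\Big\{\frac{\mu(B_r(\xi))}r+\Big|\int_{|\zeta-\xi|>r}\frac{d\mu(\zeta)}{\zeta-\xi}\Big|\Big\}<\infty\quad\text{for $\mu_0$-a.e. }\xi .
\end{equation}
Choose a point $\Phi(\bar x)$, $\bar x\in\Gamma$, at which \eqref{cauchy} holds both for the Riesz measure of $h$ on $\Phi(B_2)$ and for $g\,d\zeta$. Translate this point to $0$.

Let $|\xi|=r$. For either measure $\mu$, expanding the logarithm and using \eqref{cauchy} gives
\[
\Big|\int_{|\zeta|>2r}\log\Big|1-\frac\xi\zeta\Big|\,d\mu\Big|\le Cr,\qquad
\int_{|\zeta|\le2r}\log\Big|1-\frac\xi\zeta\Big|\,d\mu\le\int_{|\zeta|\le2r}\log\frac{3r}{|\zeta|}\,d\mu\le Cr .
\]
For $\mu=g\,d\zeta$, the integral over $|\zeta|\le2r$ is at most $Cr$ in absolute value, by the Cauchy--Schwarz inequality. Hence $h(0)$ is finite and, near $0$,
\[
h(\xi)\le h(0)+C|\xi|,\qquad|k(\xi)-k(0)|\le C|\xi| .
\]

\emph{Step 3: the oscillation.} Let $r$ be small and $n$ large, depending on $r$. The constants below depend on neither. We have $\osc_{B_{3r}}k_n\le Cr$. By the sub-mean value property and the $L^1$ convergence, the nonnegative superharmonic function $\tilde h=\max_{\overline B_{3r}}h_n-h_n$ has average at most $Cr$ on $B_r$.

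Fix $C_1$ with $4\nu C_1>\beta(1)+\lambda$ and put $x_n=\Phi_n^{-1}(0)$. By the second inequality in \eqref{slice}, $f_n-C_1|\cdot-x_n|^2$ has no local minimum within distance $1/(2C_1)$ of $x_n$. Applying this on the domains $\Phi_n^{-1}(B_\rho)$, we get
\[
\max_{\partial B_\rho}\tilde h\ge\tilde h(\xi)-Cr\quad\text{for all }\xi\in B_r\text{ and }\rho\in[r,2r].
\]
Beurling's projection theorem \cite[Section III.9]{GM} implies the following. If a compact subset of $\{r\le|\zeta|\le2r\}$ meets each circle $\partial B_\rho$, $r\le\rho\le2r$, then its harmonic measure in $B_{3r}$, seen from any point of $B_r$, is at least an absolute constant $c>0$. Hence $\tilde h\ge c(\tilde h(\xi)-Cr)$ on $B_r$. Averaging gives $\tilde h(\xi)\le Cr$. So $\osc_{B_r}(h_n-k_n)\le Cr$, and the lemma follows since the $\Phi_n$ are uniformly bi-Lipschitz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
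Suppose that the assertion fails for a sequence $\eta_n\to0$, with slopes $\theta_n$ that are bounded in cases (a)--(c) and constant in cases (d), (e). Move the maximum point to the origin of space-time. Let $v_n$ and $w_n$ be the translates of $u$ and $u_{\theta_n}$, normalized to vanish at the origin. They solve equations whose coefficients are translates of $(A,H)$. We treat the first alternative of the proposition; the second is the same with sub- and supersolutions exchanged. Thus
\begin{equation}\label{contact}
v_n-w_n\le\max\{\delta t,t/\delta\}+\eta_n|x|\quad\text{for }|t|,|x|<1/\eta_n .
\end{equation}

\emph{Step 1: cases {\rm(a)} and {\rm(e)}.} We show that the following two properties cannot both hold, for any $\bar x\in\overline B_1$ and $r\in(0,1)$:
\begin{itemize}
\item[(i)] the functions $w_n(t,\cdot)$, for $|t|\le r$ and $n$ large, are equi-Lipschitz on $\overline B_r(\bar x)$;
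\item[(ii)] $\liminf_n(v_n-w_n)(P_n)\ge0$ for some points $P_n\to(0,\bar x)$ with nonpositive times.
\end{itemize}
By (i) and (H1), there is $\gamma>0$, independent of $n$, such that $\overline w_n=w_n+\delta t/2+\gamma|x-\bar x|^2$ is a supersolution in $(-r,r)\times B_r(\bar x)$. By \eqref{contact},
\[
v_n-\overline w_n\le-\min\{\delta r/2,\gamma r^2\}+2\eta_n
\]
on the parabolic boundary of $[-r,0]\times\overline B_r(\bar x)$. By (F1) the same holds inside, which contradicts (ii). In cases (a) and (e), both properties hold with $\bar x=0$, by Proposition \ref{prop:1d} and (L) respectively.

\emph{Step 2: case {\rm(b)}.} Let $D_n$ be the connected component of the origin in
\[
\{(t,x)\in[-1,0]\times\overline B_1:\ v_n-w_n>-\eta_n\}.
\]
By \eqref{contact}, $t>-2\eta_n/\delta$ on $D_n$. We claim that $D_n$ meets $\{|x|=1\}$ for large $n$. Otherwise, the function equal to $v_n+\eta_n$ on $D_n$ and to $w_n$ elsewhere is continuous for $t\le0$ and is a subsolution for $t<0$. It has the same linear initial datum as $w_n$ but exceeds $w_n$ at the origin, contradicting (CP).

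Along a subsequence, the closures of the spatial projections of $D_n$ therefore converge in the Hausdorff distance to a continuum $\Gamma$ joining $0$ to $\partial B_1$. Every $\bar x\in\Gamma$ satisfies (ii). By Lemma \ref{lem:osc}, the functions $w_n(0,\cdot)$ are uniformly bounded on $B_4$. Choose $\bar x\in\Gamma$ by Lemma \ref{lem:plane}. Since $|\partial_tw_n|\le\lambda$, there is $K$ such that, for small $r$, large $n$ and $|t|\le r$, the function
\[
f(\xi)=r^{-1}w_n(t,\bar x+r\xi)
\]
has oscillation at most $K$ on $\overline B_1$.

Let $\xi_0\in B_{1/2}$, $N\ge8K$ and $\varphi(\rho)=N(\rho-\rho^2/4)$. Suppose that
\[
f(\xi)-f(\xi')-\varphi(|\xi-\xi'|)-16K|\xi'-\xi_0|^2
\]
has a positive maximum on $\overline B_1\times\overline B_1$. There $|\xi'-\xi_0|<1/4$ and $0<N|\xi-\xi'|<2K$, so the maximum is interior. Lemma \ref{lem:IL} and the rescaled form of \eqref{slice} give
\[
\nu N/2\le C(1+K)+r\big(2\lambda+\beta(N+8K)-\alpha(0)\big).
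\]
This is false if we first fix $N$ large and then $r$ small. So $f$ is $N$-Lipschitz on $B_{1/2}$. Hence (i) holds with a smaller radius, contradicting Step 1.

\emph{Step 3: cases {\rm(c)} and {\rm(d)}.} By Lemma \ref{lem:osc} or by assumption, the $w_n$ satisfy the estimate in (O) with a common $\kappa>0$. Also $|\partial_tw_n|\le\lambda$. Fix $S>6\kappa/\delta$. The function $\inf_y\{w_n(-S,y)+\kappa|\cdot-y|\}$ is $\kappa$-Lipschitz and differs from $w_n(-S,\cdot)$ by at most $\kappa$. Passing to a subsequence and mollifying, we find a regular $f$ such that $|w_n(-S,\cdot)-f|\le3\kappa$ on each compact set for large $n$. We may also assume that the coefficients converge to an element of the hull.

Take $M$ so large that $f-Mt$ is a subsolution of all the translated equations. On $[-S,1)\times\R^d$ form the half-relaxed limits
\[
v=\limsup{}^*\max\{v_n,\ f-\delta S-M(t+S)\},\qquad w=\liminf{}_*\,w_n .
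\]
They are a subsolution and a supersolution of the limit equation. By \eqref{contact}, $v-f$ and $w-f$ are bounded, and
\[
v(-S,\cdot)\le f+3\kappa-\delta S,\qquad w(-S,\cdot)\ge f-3\kappa .
\]
So (CP$^*$) gives $v-w\le6\kappa-\delta S<0$. This is impossible, because $v(0,0)\ge0\ge w(0,0)$.
\end{proof}

\section{Homogenization in the stationary ergodic setting}\label{sec:erg}

\subsection{Stationary ergodic framework}
Let $\Omega$ be a Polish probability space with a jointly measurable, measure preserving and ergodic action $(\tau_x)_{x\in\R^d}$. We assume that the coefficients are measurable and stationary:
\[
\sigma(x+y,\omega)=\sigma(x,\tau_y\omega),\qquad H(x+y,p,\omega)=H(x,p,\tau_y\omega).
\]
The constant $\nu$ and all bounds and moduli in (A), (H1), (H2) are independent of $\omega$.

\begin{cor}\label{cor:erg}
Assume that one of {\rm(a)--(c)} holds for every $\omega$. If $u_\theta(t,0,\omega)/t$ converges almost surely as $t\to\infty$ for each $\theta\in\mathbb Q^d$, then \eqref{HJ} homogenizes almost surely, with a deterministic $\oH$.
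\end{cor}

\begin{proof}
We follow the usual argument, as in \cite[Lemma 4.1]{DK}. By Proposition \ref{prop:1d} or Lemma \ref{lem:osc}, (O) holds with a deterministic $\kappa$. By uniqueness, $u_\theta(t,x,\omega)=\theta\cdot x+u_\theta(t,0,\tau_x\omega)$. So the limit is shift invariant, and equals a constant $-\oH(\theta)$.

Given $\delta>0$, choose $C_\delta$ so that the event
\[
E=\{|u_\theta(t,0,\cdot)+t\oH(\theta)|\le C_\delta+\delta t\ \text{ for all }t\ge0\}
\]
has probability greater than $1-\delta^d$. By the ergodic theorem, almost surely and for large $R$, each point of $B_R$ lies within $C\delta R$ of a point $x$ with $\tau_x\omega\in E$. Hence, on $B_R$,
\[
|u_\theta(t,x,\omega)-\theta\cdot x+t\oH(\theta)|\le C_\delta+\delta t+(\kappa+|\theta|)(1+C\delta R).
\]
This gives \eqref{lin} for all rational $\theta$ almost surely, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{cor}\label{cor:1d}
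If $d=1$, then \eqref{HJ} homogenizes almost surely under {\rm(A), (H1), (H2)} alone.
\end{cor}

\begin{proof}
By \cite[Theorem 1]{Jin}, the assertion holds when $H\in\mathcal H$ with constants independent of $\omega$. For fixed $\theta$, this applies to the stationary Hamiltonians \eqref{Hj}. Their solutions with datum $\theta x$ are $K$-Lipschitz in $x$. By (F1) they differ from $u_\theta$ by at most $t\sup_{|p|\le K}|H_j-H|$. So $u_\theta(t,0,\omega)/t$ converges almost surely, and Corollary \ref{cor:erg} applies.
\end{proof}

\subsection{Optimality of the growth condition}\label{sec:ex1}
The following notation serves for both counterexamples. Put $z=x_d$ and $\Sigma=\{se_d:|s|\le1\}$. For $n\ge1$, let $I_n=[2\cdot8^{-n},3\cdot8^{-n}]$, with midpoint $q_n$. Let $s_n:\R\to[0,1]$ be Lipschitz, supported in $I_n$ and equal to $1$ on the middle half of $I_n$. Note that
\begin{equation}\label{windows}
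[8^{-m},7\cdot8^{-m}]\cap I_n=\emptyset\quad\text{for }n\ne m .
\end{equation}
In both examples \eqref{lin} will hold with $\oH=G$, where $G\ge0$ vanishes on $\Sigma$. Then $g(x)=-|z|$ is a stationary solution of \eqref{eff}. Let $u$ solve (HJ$_1$) with datum $g$. Since $g$ is positively homogeneous, $u^\eps(1,0)=\eps u(1/\eps,0)$. So homogenization fails as soon as
\begin{equation}\label{fail}
\liminf_{t\to\infty}u(t,0)/t\le-1 .
\end{equation}

\begin{theorem}\label{thm:ex1}
Let $d\ge3$ and let $\alpha$ be as in {\rm(H2)}, with $\limsup_{r\to\infty}\alpha(r)/r<\infty$. There are stationary ergodic $A$ and $H$ satisfying {\rm(A), (H1), (H2)} with this $\alpha$, and also $|H(x,p)-H(x',p)|\le C|x-x'|$, hence {\rm(CP$^*$)}, with the following property. Almost surely, \eqref{lin} holds for every $\theta$, with a convex Lipschitz $\oH$, but \eqref{HJ} does not homogenize.
\end{theorem}

\begin{proof}
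It suffices to find an example with $H\ge|p|-1$. One can then multiply $A$ and $H$ by a large constant and add a constant to $H$.

\emph{The coefficients.} Put $y=(x_1,x_2)$, $p_y=(p_1,p_2)$ and $G(p)=\dist(p,\Sigma)$. Consider the tubes $\{|y-100(i,j)|<6\}$, $(i,j)\in\Z^2$, each with polar coordinates $(r,\vartheta)$ about its axis. Fix smooth functions $\varsigma,V,W:[0,6)\to[0,1]$ such that
\begin{itemize}
\item $\varsigma=1$ on $[2,4]$ and $\varsigma$ is supported in $(1,5)$;
\item $V=1$ on $[2.9,3.1]$ and $V$ is supported in $[2.5,3.5]$;
\item $W=1$ on $[0,5]$ and $W$ has compact support in $[0,6)$.
\end{itemize}
Put $A=r\varsigma(r)^2e_\vartheta\otimes e_\vartheta$ in the tubes and $A=0$ elsewhere. Then $\tr A\le5$, and a function $f(r)$ satisfies $\tr(AD^2f)=\varsigma^2f'$.

Give the tube $(i,j)$ the \emph{label} $n$ if $i\in2^{n-1}(2\Z+1)$, and the label $\infty$ if $i=0$. Let $\chi:\R\to[0,1]$ be smooth and $1$-periodic, with $\chi=1$ on $[1/16,3/8]$ and $\chi=0$ on $[1/2,1]$. Put
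\[
\chi_n(z)=\chi\Big(\frac z{100\cdot8^n}\Big),\qquad\zeta_n(p)=\min\{1,(n+1-|p_y|)_+\},\qquad\zeta_\infty=1 .
\]
Let $H=G$ outside the tubes. In a tube with label $n$, let
\[
H(x,p)=G(p)+V(r)\zeta_n(p)+W(r)\chi_n(z)s_n(p_d)\big(1-\zeta_n(p)\big),
\]
the last term being absent for $n=\infty$. Then $G\le H\le G+1$, and $H$ is Lipschitz in $x$ uniformly in $p$. For $|p|\le m$, all labels $n\ge m$ give the same formula. So on this set $H$ is Lipschitz, and $100\cdot8^m\Z^d$-periodic in $x$.

Let $\Omega$ be the inverse limit of the tori $\R^d/(100\cdot8^m\Z^d)$, with Haar measure. As a dense subgroup, $\R^d$ acts ergodically on $\Omega$. By periodicity, $A(x+\omega)$ and $H(x+\omega,p)$ are well defined, and these are our random coefficients. We keep the names of the tubes, labels and functions $\chi_n$ after the shift by $\omega$. Almost surely:
\begin{itemize}
\item[(1)] every tube within distance $R$ of $0$ has label at most $C(\omega)\log(2+R)$;
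\item[(2)] for each $n$, some tube with label $n$ lies within distance $C2^n$ of $0$;
\item[(3)] for infinitely many $n$, $\chi_n(z)=1$ for all $|z|\le8^n$.
\end{itemize}
Indeed, a given column of tubes has label greater than $n$ with probability $2^{-n}$, so (1) follows from the Borel--Cantelli lemma. Each label $n$ occurs among any $2^n$ consecutive columns, which gives (2). For (3), the events that $\omega_d/(100\cdot8^n)$ lies in $[1/8,1/4)$ modulo $1$ are independent and have probability $1/8$. Fix an $\omega$ with these three properties.

\emph{Linear data.} Since $H\ge G$, we have $u_\theta\le\theta\cdot x-tG(\theta)$. For the lower bound, we first choose a bounded function $h(z)\le0$. If $\theta_d$ lies in no $I_m$, let $h=0$. If $\theta_d\in I_m$, let
\[
\theta_d+h'(z)=8^{-m}+(\theta_d-8^{-m})\varrho(z),
\]
where $\varrho$ is smooth and periodic with mean $1$, $0\le\varrho\le3$, and $\varrho\chi_m=0$. By \eqref{windows}, in either case
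\[
\chi_ns_n(\theta_d+h')=0\ \text{ for all }n,\qquad G(\theta+h'e_d)=G(\theta).
\]
Next fix a smooth $f(r)$ vanishing for $r\ge4$, with $0\le f'\le1$, $f'$ supported in $[2,4]$, and $f'=1$ on $[2.5,3.5]$. Let $F=(n+1+|\theta|)f(r)$ in each tube with label $n$, and $F=0$ outside the tubes. Put
\[
v=\theta\cdot x+h(z)+F(x)-tG(\theta).
\]
On the support of $V$ we have $|D_yv|\ge n+1$, so $\zeta_n(Dv)=0$. Therefore
\[
H(x,Dv)=G(Dv)\le G(\theta)+|DF|=G(\theta)+\tr(AD^2v).
\]
So $v$ is a subsolution, and $v(0,x)\le\theta\cdot x$. Applying (CP) to the maximum of $v$ and the subsolution $\theta\cdot x-t(G(\theta)+1)$, and using (1), we get
\[
u_\theta(t,x)\ge\theta\cdot x-tG(\theta)-C(\omega,\theta)\log(2+|x|).
\]
This proves \eqref{lin} with $\oH=G$.

\emph{The datum $-|z|$.} Take $n$ as in (3) and a tube as in (2). Now let $r$ denote the distance to the axis of this tube, on all of $\R^d$. Let $\psi(r)$ be smooth and convex, with
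\[
\min\psi=0,\qquad\psi'=-1\ \text{on }[0,2.9],\qquad\psi'=n+1\ \text{on }[3.1,\infty).
\]
We claim that $w=\psi(r)+q_nz-t$ is a supersolution where $|z|<8^n$. There are no test functions from below at $r=0$. Elsewhere, put $\mathcal F=-\tr(AD^2w)+H(x,Dw)$, and note that $G(Dw)=|\psi'|$ and $\chi_ns_n(q_n)=1$.
\begin{itemize}
\item For $r<2.9$, $\mathcal F\ge\varsigma^2+1$.
\item For $2.9\le r\le3.1$, $V=W=\varsigma=1$, so $\mathcal F=-\psi'+|\psi'|+1$.
\item For $3.1<r\le5$, $\zeta_n=0$ and $W=1$, so $\mathcal F=(1-\varsigma^2)(n+1)+1$.
\item For $r>5$, $A=0$ unless $r\ge95$, so $\mathcal F\ge(n+1)(1-5/95)$.
\end{itemize}
In all cases $\mathcal F\ge1$, which proves the claim.

The functions $\pm z$ are supersolutions, and $w\le-|z|$ forces $|z|\le2t$. So $\min\{w,-|z|\}$ is a supersolution for $t<T_n:=8^n/2$, with initial value at least $-|z|$. By (CP) and (2), $u(T_n,0)\le Cn2^n-T_n$. This gives \eqref{fail}.
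\end{proof}

\section{The comparison principle alone is not enough}\label{sec:CP}

\begin{theorem}\label{thm:ex2}
Assume either {\rm(i)} $d\ge2$ and $A=e_1\otimes e_1$, or {\rm(ii)} $d\ge3$ and $A=I$. There is a Hamiltonian $H\ge c|p|^2-C$, with $c>0$, satisfying {\rm(H1), (H2)} and {\rm(CP)}, such that \eqref{lin} holds for every $\theta$ with $\oH(\theta)=\dist(\theta,\Sigma)^2$, but \eqref{HJ} does not homogenize.
\end{theorem}

We keep the notation introduced before Theorem \ref{thm:ex1}. Put $y=x_1$ in case (i) and $y=(x_1,x_2)$ in case (ii), and define $p_y$ accordingly. We first build functions whose gradients blow up along an unbounded curve in the $(y,z)$ variables, in a way compatible with coercivity. In case (i) we use repeated corrugations, in the spirit of holonomic approximation \cite{EM}.

\begin{lemma}\label{lem:amp}
There are smooth functions $\psi\ge0$ and $U_n$ of $(y,z)$, $2\pi$-periodic in $z$, with the following properties, where $\rho=|D_y\psi|$.
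\begin{itemize}
\item[(P1)] $\psi$ is regular, $D\psi=0$ wherever $\rho=0$, and $\rho^2\ge1+|\tr(AD^2\psi)|$ for $|y|\ge3$.
\item[(P2)] The $U_n$ vanish for $|y|\ge3$, converge uniformly, and are bounded in $C^3(\{\rho\ge r\})$ for each $r>0$.
\item[(P3)] $\tr(AD^2U_n)\ge c|DU_n|^2-C$, with $c>0$ and $C$ independent of $n$.
\item[(P4)] $|DU_n(x)|\to\infty$ as $n\to\infty$ and $\rho(x)\to0$ jointly.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Case {\rm(ii)}.} Let $\psi$ be a large multiple of $\langle y\rangle-1$. The function $\operatorname{Re}(x_1+ix_2)^{3/4}$, with the principal branch, is continuous and subharmonic in the plane; near the negative axis it is the larger of two harmonic branches. Its gradient has length $\frac34|y|^{-1/4}$ and makes an angle of at most $\pi/4$ with $e_1$. Average this function, with a smooth weight, over rotations by angles of at most $\pi/8$. The result $F$ is subharmonic, smooth away from $0$, and satisfies $\partial_1F\ge c|y|^{-1/4}$. Its mollifications $F_n$ at scale $1/n$ are subharmonic, and $\partial_1F_n\ge c(|y|+1/n)^{-1/4}$.

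Let $U_n$ be $e^{F_n}$ times a fixed cutoff, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Then (P3) follows from $\Delta e^{F_n}\ge e^{F_n}|DF_n|^2$. The other properties are clear.

\emph{Case {\rm(i)}.} Fix a smooth $\phi(y,z)$, $2\pi$-periodic in $z$ and vanishing for $|y|\ge2$, such that near the curve $y=\cos z$
\[
\phi=\tfrac12\sin2z+2(y-\cos z)\sin z+\tfrac12(y-\cos z)^2 .
\]
On this curve $\phi_z=\phi_{yy}=1$. Fix $\mu\in(0,1)$ with $3\mu\|\phi\|_{C^2}\le1/4$, and put $K_j=(1+\mu)^j$.

We construct functions $U_j$ and strips $O_j=\{|y-\gamma_j(z)|\le\ell_j\}$, with $\gamma_j$ smooth and $2\pi$-periodic and $0<\ell_j\le2^{-j-1}$, such that
\begin{equation}\label{ind}
|\partial_zU_j-K_j|<\tfrac14,\qquad|\partial_{yy}U_j-K_j^2|<\tfrac14\qquad\text{on }O_j .
\end{equation}
Start with $U_0=\phi$, $\gamma_0=\cos$ and $\ell_0$ small. Given step $j$, take $b$ small with $1/b\in\mathbb N$. Define $h$ and $a>0$ by $h/b=K_{j+1}-K_j$ and $h/a^2=K_{j+1}^2-K_j^2$, and put
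\[
U_{j+1}=U_j+h\,\phi\Big(\frac{y-\gamma_j(z)}a,\frac zb\Big),\qquad\gamma_{j+1}(z)=\gamma_j(z)+a\cos\frac zb .
\]
As $b\to0$, the numbers $h$, $a$ and $h/a$ tend to $0$. So for small $b$ the increment is supported in the interior of $O_j$, and both it and its $y$-derivative are bounded by $2^{-j}$. Its other two relevant derivatives are
\[
\partial_z:\ (K_{j+1}-K_j)\phi_z+o(1),\qquad\partial_{yy}:\ (K_{j+1}^2-K_j^2)\phi_{yy},
\]
uniformly as $b\to0$. Hence, for small $b$, \eqref{ind} holds with $j+1$ on the curve $y=\gamma_{j+1}(z)$. It then holds on a thin strip $O_{j+1}$ in the interior of $O_j$. By the choice of $\mu$, we also have
\begin{equation}\label{ind2}
|\partial_zU_{j+1}-K_j|\le K_j/2,\qquad|\partial_{yy}U_{j+1}-K_j^2|\le K_j^2/2\qquad\text{on }O_j .
\end{equation}
For $n\ge j$ we have $U_n=U_j$ outside $O_j$, and $\partial_yU_n$ is uniformly bounded. So \eqref{ind} and \eqref{ind2} give (P3), and they show that $\partial_zU_n\ge K_j/2$ on $O_j$ for $n\ge j$.

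Finally, let $\tau$ be smooth, with bounded derivatives, zero on $(-\infty,0]$, and such that $\tau'>0$ on $(0,\infty)$ and $\tau'=1$ on $[1,\infty)$. Put
\[
\psi=M\sum_{j\ge0}c_j\,\tau\big(|y-\gamma_j(z)|-\ell_j\big),
\]
where $c_j>0$ decrease fast enough for $\psi$ to be regular. The strips are nested, so the $y$-derivatives of all terms have the same sign at each point. Hence $\rho$ vanishes exactly on $\bigcap_jO_j$, and $D\psi=0$ there. Taking $M$ large gives (P1). Properties (P2) and (P4) follow by periodicity and compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex2}]
\emph{The Hamiltonian.} Put $G(p)=\dist(p,\Sigma)^2$ and $C_0=1+\|\tr(AD^2\psi)\|_\infty$. By (P1), choose $r_n\downarrow0$ such that $|\partial_z\psi|\le8^{-n}/4$ wherever $\rho\le r_n$. Let $W(y)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $|y|\le3$ and supported in $|y|<4$.

The numbers $L_n$, with $L_1=10$ and $L_{n+1}\ge2L_n$, will be chosen below. Put $T_n=L_n^2$. Let $\chi_n(z)$ be $1$-Lipschitz and compactly supported, with values in $[0,1]$ and equal to $1$ for $|z|\le2T_n$. Define
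\[
B_n(x,q)=C_0W(y)\min\Big\{1,\ \frac{|q_y|}{\max\{\rho,r_n\}}+\chi_n(z)s_n(q_d)\Big(2-\frac\rho{r_n}\Big)_+\Big\}.
\]
The $n$-th tube is $\{|y-L_ne_1|\le4\}$. Put
\begin{gather*}
U(x)=\sum_{n\ge1}U_n(x-L_ne_1),\qquad B(x,q)=\sum_{n\ge1}B_n(x-L_ne_1,q),\\
E(x,p)=\tr(AD^2U)+G(p-DU)+B(x,p-DU).
\end{gather*}
The function $U$ is smooth, bounded and uniformly continuous. By (P2) and (P4), $D^2U$ is bounded on each set $\{|DU|\le R\}$. So there is a smooth increasing function $\beta(r)\ge2r^2$, independent of the $L_n$, such that
\begin{equation}\label{inactive}
E(x,p)\le\beta(|p|)\quad\text{whenever }|p-DU(x)|\le1+\|D\psi\|_\infty .
\end{equation}
We define $H(x,p)=\min\{E(x,p),\beta(|p|)\}$. Outside the tubes, $H=G$.

By (P3), $E\ge c(|p|^2+|DU|^2)-C$ with new constants. This gives (H2) and the stated lower bound. To check (H1), let $|p|\le R$. By the same inequality and (P4), there is $r>0$ such that, in all but finitely many tubes, $H=\beta(|p|)$ where $\rho\le2r$. In all but finitely many tubes, $E$ is uniformly Lipschitz where $\rho\ge r$, by (P2) and because $r_n\to0$. Each remaining tube is harmless, and $\rho$ is Lipschitz. So (H1) holds.

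\emph{Comparison.} Subtracting $U$ from the unknown replaces $H$ by $G(q)+b(x,q)$, where
\[
b(x,q)=\min\big\{B(x,q),\ \beta(|q+DU|)-\tr(AD^2U)-G(q)\big\}.
\]
The function $b$ vanishes outside the tubes, and in each tube $b=B$ for large $|q|$. So $b$ is Lipschitz on $\{x_1<L_{n+1}-4\}\times\R^d$, with a constant $\Lambda_n\ge1$ that does not depend on the $L_j$. We require $L_{n+1}\ge(n\Lambda_n)^4$.

Suppose that (CP) fails. Since $U\in\UC(\R^d)$, it also fails for $G+b$. Apply Lemma \ref{lem:dbl} with
\[
R=\sqrt{L_{n+1}},\qquad\kappa=1/R,\qquad\chi(x)=|x-x_0|^2/R^2 .
\]
Then $|x|+|x'|\le CR<L_{n+1}-4$ for large $n$. Moreover, $|x-x'|\le C/\sqrt R$, $|p|\le C\sqrt R$ and $|D\chi(x)|\le C/R$. The matrix $A$ is constant, and $G$ is convex with $|DG(p)|\le2|p|$. So \eqref{dbl} gives $c/T^2\le C\Lambda_n/\sqrt R\le C/n$, a contradiction.

\emph{Linear data.} Fix $\theta$ and $\delta>0$. Choose $K$ with $\alpha(K)\ge G(\theta)$. The gaps between the tubes tend to infinity. So there is a bounded smooth function $f(x_1)$ such that
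\[
|f''|\le\delta,\qquad(\theta_1+f')^2\ge\theta_1^2-\delta,\qquad|\theta_1+f'|\ge K\ \text{in the tubes}.
\]
Indeed, let $f'$ be large and of the sign of $\theta_1$ across the tubes, and compensate by a small opposite slope on long intervals in the gaps, treating the first few tubes as one. Then $\theta\cdot x+f(x_1)-t(G(\theta)-2\delta)$ is a supersolution.

For a subsolution, let $e$ be a unit vector in the $y$-space with $\theta_y=|\theta_y|e$. The projections of the tubes on $\R e$ either coincide or have gaps tending to infinity. So there is likewise a bounded smooth $\tilde f$ such that
\[
|\tilde f''|\le\delta,\qquad(|\theta_y|+\tilde f')^2\le|\theta_y|^2+\delta,\qquad\tilde f'=-|\theta_y|\ \text{on these projections}.
\]
If $\theta_d$ lies in no $I_m$, let $h=0$. If $\theta_d\in I_m$, choose a smooth $h(z)$ with $h'$ compactly supported and $|h''|\le\delta$, such that $\theta_d+h'$ takes values in $[8^{-m},\theta_d]$ and equals $8^{-m}$ on the support of $\chi_m$. Put
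\[
v=\theta\cdot x+U+\tilde f(e\cdot y)+h(z)-t(G(\theta)+3\delta),\qquad q=Dv-DU .
\]
In the tubes $q_y=0$, and $\chi_ns_n(q_d)=0$ for all $n$ by \eqref{windows}. Thus $B(x,q)=0$ everywhere. Since $G(q)\le G(\theta)+\delta$ and $H\le E$, the function $v$ is a subsolution. By (CP),
\[
|u_\theta(t,x)-\theta\cdot x+tG(\theta)|\le C_\delta+3\delta t .
\]
This gives \eqref{lin} with $\oH=G$, even uniformly in $x$.

\emph{The datum $-|z|$.} By \eqref{inactive}, the functions $U\pm z$ are supersolutions. We claim that $U+w_n$, where
\[
w_n=\psi(x-L_ne_1)+q_nz-t,
\]
is a supersolution for $|z|<2T_n$. By \eqref{inactive} again, we must check that
\[
G(Dw_n)+B(x,Dw_n)\ge1+\tr(AD^2w_n).
\]
For $|y-L_ne_1|\ge3$ this follows from (P1), because $G(Dw_n)\ge\rho^2$. For $|y-L_ne_1|<3$ we have $B(x,Dw_n)=C_0$. Indeed, if $\rho\ge r_n$, the term $|q_y|/\max\{\rho,r_n\}$ in $B_n$ equals $1$. If $\rho<r_n$, then $\partial_zw_n$ lies in the middle half of $I_n$, and the term containing $s_n$ is at least $1$. This proves the claim.

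As before, $w_n\le-|z|$ forces $|z|\le2t$. So $U+\|U\|_\infty+\min\{w_n,-|z|\}$ is a supersolution for $t<T_n$, with initial value at least $-|z|$. By (CP),
\[
u(T_n,0)\le C(1+L_n)-T_n .
\]
Since $T_n=L_n^2$, this gives \eqref{fail}.
\end{proof}

\end{document}
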